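\documentclass[12pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\numberwithin{equation}{section}

\newcommand{\BbbR}{\mathbb{R}}
\newcommand{\BbbC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\bR}{\text{\bfseries R}}
\newcommand{\bL}{\text{\bfseries L}}
\newcommand{\bF}{\text{\bfseries F}}
\newcommand{\bP}{\text{\bfseries P}}

\DeclareMathOperator{\Realpart}{Re}
\DeclareMathOperator{\Imagpart}{Im}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\PV}{PV}

\title{Unruh-DeWitt detector response across a\\
$(3+1)$-dimensional Rindler firewall\\
is finite but not sudden}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

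\maketitle

\begin{abstract}
We study an Unruh-DeWitt detector coupled to a scalar field in a Rindler
firewall state: a state that agrees with the Minkowski vacuum in each
Rindler wedge but has no correlations between the wedges. Louko found the
response in $1+1$ dimensions to be sudden but finite, and speculated that
a derivative-coupling detector in $1+1$ dimensions models a non-derivative
detector in $3+1$ dimensions. We construct a firewall state with a positive
Wightman function and the canonical commutator in every higher dimension,
and we show that the first-order response is finite on every timelike
worldline. Firewall states are not unique and none of them is boost
invariant, but we obtain an exact formula for the infimum of the response
over all of them. For a massless field in $3+1$ dimensions and an inertial
detector moving normally to the edge of the wedges, this infimum tends at
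large energy gap to $b\,{(2\pi)}^{-2}\int\chi^2\,d\tau/|\tau|$. Here $\chi$
is the switching function, the integral is over the proper time spent
outside the two wedges, and $b\approx0.2785$ solves $be^b=e^{-1}$. In the
adiabatic limit the infimum diverges logarithmically. A detector that is
switched on only after crossing the horizon is hence excited with a
probability that does not fall off with the gap, and the speculation fails
in every firewall state.
\end{abstract}

\newpage

\section{Introduction\label{sec:intro}}

The firewall argument \cite{Mathur,Braunstein,AMPS} holds that an
evaporating black hole cannot evolve unitarily while keeping the quantum
correlations that make its horizon smooth. What a material system would
experience without these correlations can be asked already in flat
spacetime, with a Rindler horizon in place of the black hole horizon and an
Unruh-DeWitt (UDW) detector \cite{Unruh,DeWitt} in place of the infalling
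observer.

Louko \cite{Louko} answered this question for a massless scalar field in
$1+1$ dimensions. He took the product $\rho_\bR\otimes\rho_\bL$ of the
restrictions of the vacuum to the two Rindler wedges, and he extended it
across the horizon by using the decoupling of left-movers and right-movers.
The detector's response turned out to be finite. It also turned out to be
sudden, in that the effect at large energy gap $\omega$ is governed by the
coupling strength at the moment of crossing. For a detector coupled to the
proper time derivative of the field the effect grows as $\ln|\omega|$, and
Louko speculated that this detector is a good model for a non-derivative
detector that crosses a firewall in $3+1$ dimensions.

Later work on this state has remained in $1+1$ dimensions.
Mart\'in-Mart\'inez and Louko \cite{MML} showed that entanglement between
two detectors survives the crossing, and they noted that $3+1$ dimensions
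would need new input. Zambianco and Mart\'in-Mart\'inez \cite{ZMM} recovered
the finite response by distributional methods and found that a quadratic
coupling leads to ill-defined products of distributions. A related line of
work severs the correlations by rapidly creating a boundary. The resulting
response is finite for a scalar field in $1+1$ dimensions \cite{BrownLouko}
and divergent for a fermion \cite{WanMokhtar}, and in $3+1$ dimensions it is
divergent for a pointlike source \cite{Zhou} and finite for a spherical
shell~\cite{Carrington}. Product states of the two wedges are known to have
a singular stress-energy \cite{Michel}, whereas regular product states exist
for regions a positive distance apart \cite{Buchholz,Sanders}. As far as we
know, it has remained open whether $\rho_\bR\otimes\rho_\bL$ extends to a
state with a distributional Wightman function beyond $1+1$ dimensions, and
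what a detector would see if it does.

We shall show that such extensions exist in every higher dimension and for
every mass, and that the first-order response is finite for every timelike
worldline and every derivative coupling. The extension is not unique, and no
extension is boost invariant. We therefore consider all extensions at once,
Gaussian or not, and we determine exactly the infimum of the response over
them.

We then specialise to an inertial detector and a massless field in $3+1$
dimensions. At large gap the infimum tends to a nonzero constant, which
accumulates over all of the time that the detector operates behind the
horizon. In the adiabatic limit it diverges logarithmically. In our
explicit state the response has a finite large gap limit, except that the
$\ln\omega$ growth of \cite{Louko} reappears when the detector passes
through the bifurcation surface. The finiteness found in \cite{Louko} thus
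carries over to $3+1$ dimensions, but the suddenness does not.

Sections \ref{sec:detector} and \ref{sec:vacuum} set up the detector and
collect what we need about the Minkowski vacuum. Firewall states are defined
and an example is constructed in Section~\ref{sec:firewall}. The least
response is found in Section \ref{sec:least} and evaluated in $3+1$
dimensions in Section~\ref{sec:inertial}. Section \ref{sec:conc} gives a
summary and concluding remarks. The technical parts of the proofs are in
three appendices.

We set $c=\hbar=1$. An overline denotes complex conjugation, $\Theta$ is the
Heaviside function, and inner products are antilinear in the first argument.
For a sesquilinear form $w$ we write $w[\psi]:=w(\psi,\psi)$.


\section{Two-level UDW detector\label{sec:detector}}

We work in $(d+1)$-dimensional Minkowski spacetime, with standard
coordinates $(t,x,y)$ where $y\in\BbbR^{d-1}$. The field $\phi$ is a free
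real scalar of mass $m\ge0$. When $d=1$ we assume $m>0$.

We label smeared fields by their data at $t=0$. Let $\cS$ be the space of
pairs $\psi=(q,p)$ of smooth, compactly supported, complex-valued functions
on~$\BbbR^d$, and let
\begin{align}
\phi(\psi):=\int_{t=0}dx\,d^{d-1}y\,\bigl(p\,\phi+q\,\partial_t\phi\bigr)\ .
\end{align}
The canonical commutator is
\begin{align}
\bigl[\phi(\psi)^\dagger,\phi(\psi')\bigr]
=c(\psi,\psi'):=i\int dx\,d^{d-1}y\,
\bigl(\overline p\,q'-\overline q\,p'\bigr)\ .
\label{eq:ccr}
\end{align}
Spatial Fourier transforms are taken with $e^{-i\xi x-ik\cdot y}$ and denoted
by a hat. We write $\kappa:=\sqrt{k^2+m^2}$, and we parametrise the energy
and the longitudinal momentum as $E=\kappa\cosh\theta$ and
$\xi=\kappa\sinh\theta$. By the field equation, smearing $\phi$ in spacetime
with a compactly supported source $f$ gives $\phi(\psi)$ with
\begin{align}
\hat q=\int dt\,\frac{\sin(Et)}{E}\,\hat f(t,\xi,k)\ ,
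\qquad
\hat p=\int dt\,\cos(Et)\,\hat f(t,\xi,k)\ .
\label{eq:data}
\end{align}
The pair $(q,-p)$ is the Cauchy data of the advanced-minus-retarded solution
with source~$f$.

The Wightman function of a state is encoded in the sesquilinear form
$w(\psi,\psi'):=\langle\phi(\psi)^\dagger\phi(\psi')\rangle$, and it is a
distribution precisely when $w$ is continuous on~$\cS$. The form satisfies
\begin{align}
w[\psi]\ge0\ ,\qquad
w(\psi,\psi')-w(\overline{\psi'},\overline{\psi})=c(\psi,\psi')\ .
\label{eq:state}
\end{align}
Conversely, every form that satisfies \eqref{eq:state} is the two-point
function of a Gaussian state~\cite{KayWald}.

The detector is a pointlike two-level system with energy gap~$\omega$, on a
smooth timelike worldline $\mathsf{x}(\tau)$ with proper time~$\tau$. As
in~\cite{Louko}, its monopole moment couples to
$\chi(\tau)\,d^n\phi\bigl(\mathsf{x}(\tau)\bigr)/d\tau^n$, where
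$n=0,1,2,\ldots$ and the switching function $\chi$ is real, smooth and
compactly supported. In first-order perturbation theory the transition
probability is a state-independent multiple of the response
\begin{align}
\cF=w[\psi]\ ,\qquad
\phi(\psi)=\int d\tau\,Q(\tau)\,
\frac{d^n}{d\tau^n}\phi\bigl(\mathsf{x}(\tau)\bigr)\ ,
\qquad Q(\tau):=e^{i\omega\tau}\chi(\tau)\ .
\label{eq:response}
\end{align}

Although the source in \eqref{eq:response} is concentrated on a worldline,
its data $\psi$ belongs to~$\cS$. The data has compact support by the finite
speed of propagation. It is smooth because the phases
$\pm Et-\xi x-k\cdot y$ have $\tau$-derivatives whose magnitude is at least
a constant times $E$ on the support of~$\chi$, so that integration by parts
in $\tau$ makes \eqref{eq:data} fall off faster than any power of~$E$. The
data of a mollified source converges to $\psi$ in~$\cS$. Hence $\cF$ is
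finite, and equal to the pointlike limit of a smeared detector's response,
whenever $w$ is continuous. No Hadamard condition is needed.


\section{Minkowski vacuum\label{sec:vacuum}}

Let $\hh$ be the one-particle Hilbert space, with the inner product
\begin{align}
\langle A,B\rangle=\frac{1}{4\pi}\int d\theta
\int\frac{d^{d-1}k}{{(2\pi)}^{d-1}}\,\overline{A(\theta,k)}\,B(\theta,k)\ .
\end{align}
We associate with $\psi$ the two amplitudes
\begin{align}
\psi^\pm(\theta,k):=\hat p(\pm\xi,k)\pm iE\,\hat q(\pm\xi,k)
=\int f\,e^{\pm i\kappa(t\cosh\theta-x\sinh\theta)-ik\cdot y}\ ,
\label{eq:amplitudes}
\end{align}
where the last integral is over spacetime. They are related by
$\psi^-=J\,\overline{\psi}^{\,+}$, where $J$ is the antiunitary involution
$(JA)(\theta,k):=\overline{A(\theta,-k)}$. The vacuum two-point function and
the commutator are
\begin{align}
w_0(\psi,\psi')=\langle\psi^+,\psi'^+\rangle\ ,\qquad
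c(\psi,\psi')=\langle\psi^+,\psi'^+\rangle-\langle\psi^-,\psi'^-\rangle\ .
\label{eq:vacuum}
\end{align}
A boost by rapidity $\beta$ in the $(t,x)$ plane sends $\psi$ to the data
$\psi_\beta$ whose amplitudes are $\psi^\pm(\theta-\beta,k)$. The boost
generator on $\hh$ is $K:=i\partial_\theta$.

The Rindler horizon $t^2=x^2$ divides the spacetime into the right and left
wedges $\bR$ and~$\bL$, where respectively $x>|t|$ and $x<-|t|$, and the
future and past quadrants $\bF$ and~$\bP$. The two branches of the horizon
meet at the bifurcation surface~$\Sigma$, where $t=x=0$. We label the wedges
by $\sigma=1$ for $\bR$ and $\sigma=-1$ for~$\bL$. Smooth sources supported
in the wedge $\sigma$ give precisely the subspace $\cS_\sigma$ of data
supported in $\sigma x>0$.

We shall use the one-particle form of the Bisognano-Wichmann theorem
\cite{BW,BGL}. Let $D_\sigma:=e^{-\sigma\pi K}$. Then the set
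$\{\zeta^+\mid\zeta\in\cS_\sigma\}$ is a core for the self-adjoint
operator~$D_\sigma$, and
\begin{align}
\zeta^-=D_\sigma\zeta^+\qquad\text{for }\zeta\in\cS_\sigma\ .
\label{eq:BW}
\end{align}
Equation \eqref{eq:BW} expresses the continuation of \eqref{eq:amplitudes}
from $\theta$ to $\theta-i\sigma\pi$. The core property holds because the
set is boost invariant and, by the Reeh-Schlieder theorem, dense.

A central role will be played by the value of $q$ on the bifurcation
surface,
\begin{align}
a(y):=q(0,y)\ ,\qquad
\hat a(k)=\frac{1}{4\pi i}\int d\theta\,(\psi^+-\psi^-)(\theta,k)\ ,
\label{eq:edge}
\end{align}
where the second formula follows from \eqref{eq:amplitudes} and
$d\xi=E\,d\theta$. We call $a$ the edge value of~$\psi$, and we write
$\|a\|$ for its norm in~$L^2(\Sigma)$. The edge value is boost invariant.


\section{Rindler firewall states\label{sec:firewall}}

\subsection{Definition}

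By a \emph{firewall state\/} we mean a continuous sesquilinear form $w$ on
$\cS$ that satisfies \eqref{eq:state} and
\begin{align}
w=w_0\ \ \text{on}\ \ \cS_\sigma\times\cS_\sigma\ ,\qquad
w=0\ \ \text{on}\ \ \cS_\sigma\times\cS_{-\sigma}\ ,\qquad
\sigma=\pm1\ .
\label{eq:fw}
\end{align}
If a state restricts to $\rho_\bR\otimes\rho_\bL$ on $\bR\cup\bL$ and has a
distributional Wightman function, its two-point function is a firewall
state. Conversely, the Gaussian state defined by a firewall state restricts
to $\rho_\bR\otimes\rho_\bL$.

We require the canonical commutator everywhere. The prescription of
\cite{Louko} differs in this respect: between $\bR$ and $\bF$ it deletes the
whole right-mover contribution, including the antisymmetric part, as is seen
from the imaginary term in equation (5.2) there. That term drops out of the
derivative-coupling response, but the prescription relies on a decoupling
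that has no counterpart when $\kappa>0$.

\subsection{A firewall state $w_*$}

The obvious attempt is to cut $\psi$ at $x=0$ and to evaluate each half in
its own copy of the vacuum. This fails whenever $a\ne0$. The Fourier
transform of $\Theta(\sigma x)q$ falls off only as $1/\xi$, and the vacuum
norm diverges logarithmically. This is the familiar failure of sharp cutoffs
to preserve the Sobolev space $H^{1/2}$~\cite{LionsMagenes}.

Each copy of the vacuum, however, contains also the opposite wedge, which
serves to purify the thermal state \cite{ArakiWoods}. We may continue $q$
into that wedge instead of cutting it. Provided $p$ is still cut, the
continuation does not contribute to the commutator~\eqref{eq:ccr}. Let $Xa$
be the function whose Fourier transform in $y$ is $e^{-\kappa|x|}\hat a(k)$,
and define
\begin{subequations}
\label{eq:wstar-def}
\begin{align}
T_\sigma\psi&:=
\bigl(\Theta(\sigma x)\,q+\Theta(-\sigma x)\,Xa\,,\ \Theta(\sigma x)\,p\bigr)\ ,
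\\[1ex]
w_*(\psi,\psi')&:=\sum_{\sigma=\pm1}
\bigl\langle(T_\sigma\psi)^+,(T_\sigma\psi')^+\bigr\rangle\ .
\end{align}
\end{subequations}

We claim that $w_*$ is a firewall state. It is verified in Appendix
\ref{app:finite} that $\psi\mapsto(T_\sigma\psi)^\pm$ maps $\cS$ continuously
to $\hh$ and that
\begin{align}
\bigl\langle(T_\sigma\psi)^+,(T_\sigma\psi')^+\bigr\rangle
-\bigl\langle(T_\sigma\psi)^-,(T_\sigma\psi')^-\bigr\rangle
=i\int_{\sigma x>0}dx\,d^{d-1}y\,
\bigl(\overline p\,q'-\overline q\,p'\bigr)\ .
\label{eq:halfccr}
\end{align}
Positivity of $w_*$ is manifest. As $T_\sigma$ commutes with complex
conjugation, summing \eqref{eq:halfccr} over $\sigma$ gives the commutator
condition in~\eqref{eq:state}. For $\psi\in\cS_\sigma$ we have $a=0$, so that
$T_\sigma\psi=\psi$ and $T_{-\sigma}\psi=0$, which gives~\eqref{eq:fw}.

Together with Section~\ref{sec:detector}, this is our first result.
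\emph{Firewall states exist, and in each of them the response is finite for
every worldline, every switching function, every $\omega$ and every~$n$.}

\subsection{Properties}

The state $w_*$ is invariant under the Euclidean motions of~$\Sigma$. For a
massless field it contains no length scale, and in particular no infrared or
ultraviolet cutoff.

It does single out a Lorentz frame. We show in Appendix \ref{app:boost} that
\begin{align}
w_*[\psi_\beta]=\frac{2}{\pi}\,\|a\|^2\,|\beta|+O\bigl(|\beta|^{1/2}\bigr)
\qquad\text{as }|\beta|\to\infty\ .
\label{eq:boostlaw}
\end{align}
We also show there that every $a\in C_0^\infty(\Sigma)$ is the edge value of
some $\psi$ for which \eqref{eq:boostlaw} holds with $w_*$ replaced by an
arbitrary firewall state. Hence \emph{no firewall state is boost invariant},
even though the conditions \eqref{eq:fw} are. The Lorentz noninvariance
found in \cite{Louko} was tied to an infrared cutoff. In the present setting
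it is unavoidable even when there is no infrared problem.

As the boosts of a firewall state are again firewall states, none is
preferred by symmetry. We therefore turn to what they have in common.


\section{Least response in a firewall state\label{sec:least}}

Fix $\psi\in\cS$. For $0<s<1$, let $z:=s/(1-s)$ and
\begin{align}
\Pi_z:=(1+ze^{2\pi K})(1+ze^{-2\pi K})={(z-1)}^2+4z\cosh^2(\pi K)\ ,
\end{align}
and define
\begin{align}
\cB_s:={}&\|\psi^+\|^2
+(z-1)\bigl\langle\psi^-,\Pi_z^{-1}\psi^-\bigr\rangle
-z(z-1)\bigl\langle\psi^+,\Pi_z^{-1}\psi^+\bigr\rangle
\notag\\[1ex]
&-4z\Realpart\bigl\langle\psi^+,\cosh(\pi K)\,\Pi_z^{-1}\psi^-\bigr\rangle\ .
\label{eq:Bs}
\end{align}
All the operators in \eqref{eq:Bs} are bounded, and the first term is the
vacuum response. Our second result is that \emph{every firewall state
satisfies}
\begin{align}
w[\psi]\ \ge\ \cF_{\min}:=\sup_{0<s<1}\cB_s\ ,
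\label{eq:bound}
\end{align}
\emph{and $\cF_{\min}$ is the infimum of $w[\psi]$ over all firewall states
whenever the restrictions of $\Realpart\psi$ and $\Imagpart\psi$ to $\Sigma$
are linearly independent.} The restriction of $\psi$ here means the pair
$(q|_\Sigma,p|_\Sigma)$.

To prove \eqref{eq:bound}, let $w$ be a firewall state and let
$\tilde w(\psi,\psi'):=w(\overline{\psi'},\overline\psi)$. By
\eqref{eq:state}, both $w$ and $\tilde w$ are positive, and $w-\tilde w=c$.
For $\zeta=\zeta_1+\zeta_{-1}$ with $\zeta_\sigma\in\cS_\sigma$, we therefore
have
\begin{align}
0&\le s\,w\!\left[\psi-\frac{\zeta}{s}\right]
+(1-s)\,\tilde w\!\left[\psi+\frac{\zeta}{1-s}\right]
\notag\\[1ex]
&=w[\psi]-(1-s)\,c[\psi]-2\Realpart c(\zeta,\psi)
+\frac{w[\zeta]}{s}+\frac{\tilde w[\zeta]}{1-s}\ .
\label{eq:positivity}
\end{align}
The unknown correlations between $\psi$ and the wedges have cancelled,
leaving only the commutator. By \eqref{eq:fw} and \eqref{eq:BW},
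$w[\zeta]=\sum_\sigma\|\zeta_\sigma^+\|^2$ and
$\tilde w[\zeta]=\sum_\sigma\|D_\sigma\zeta_\sigma^+\|^2$. Writing
\begin{align}
Z_\sigma:=\left(\frac1s+\frac{D_\sigma^2}{1-s}\right)^{1/2}\ ,\qquad
R_\sigma:=Z_\sigma^{-1}\psi^+-\bigl(D_\sigma Z_\sigma^{-1}\bigr)\psi^-\ ,
\end{align}
and using \eqref{eq:vacuum}, we may cast \eqref{eq:positivity} as
\begin{align}
w[\psi]\ge(1-s)\,c[\psi]+\sum_\sigma
\Bigl(2\Realpart\langle Z_\sigma\zeta_\sigma^+,R_\sigma\rangle
-\|Z_\sigma\zeta_\sigma^+\|^2\Bigr)\ .
\end{align}
The vectors $Z_\sigma\zeta_\sigma^+$ are dense in $\hh$ by the core property.
Taking the supremum over them shows that $w[\psi]$ is at least
\begin{align}
(1-s)\,c[\psi]+\sum_\sigma\|R_\sigma\|^2\ .
\label{eq:Bs-alt}
\end{align}
Finally, $Z_\sigma^{-2}=s/(1+zD_\sigma^2)$, and
\begin{align}
\sum_\sigma\frac{1}{1+zD_\sigma^2}&=1+\frac{1-z^2}{\Pi_z}\ ,
\qquad
\sum_\sigma\frac{zD_\sigma^2}{1+zD_\sigma^2}=1+\frac{z^2-1}{\Pi_z}\ ,
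\notag\\[1ex]
\sum_\sigma\frac{D_\sigma}{1+zD_\sigma^2}&=\frac{2(1+z)\cosh(\pi K)}{\Pi_z}\ .
\end{align}
Expanding the squares with these identities shows that \eqref{eq:Bs-alt}
equals~$\cB_s$. This proves \eqref{eq:bound}.

States that approach the bound are constructed in Appendix~\ref{app:sharp}.
It is also shown there that $\cB_s$ is a concave function of~$s$.


\section{Response of an inertial detector in $3+1$
dimensions\label{sec:inertial}}

We now take $d=3$, $m=0$, $n=0$ and $\omega>0$. The detector moves on the
inertial worldline
\begin{align}
t=\tau\cosh\beta+x_0\sinh\beta\ ,\qquad
x=\tau\sinh\beta+x_0\cosh\beta\ ,\qquad y=0\ ,
\label{eq:worldline}
\end{align}
where $x_0\ge0$ and $\beta\in\BbbR$. It is in $\bP$ for $\tau<-x_0$, in $\bR$
for $|\tau|<x_0$, and in $\bF$ for $\tau>x_0$. Its data is~$\psi_\beta$,
where $\psi$ is the data at $\beta=0$,
\begin{align}
q=\frac{Q(r)-Q(-r)}{4\pi r}\ ,\qquad
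p=-\frac{Q'(r)-Q'(-r)}{4\pi r}\ ,\qquad
r:=\sqrt{{(x-x_0)}^2+y^2}\ .
\label{eq:staticdata}
\end{align}
With $\hat\chi(\nu):=\int d\tau\,e^{i\nu\tau}\chi(\tau)$, the amplitudes and
the edge value satisfy
\begin{align}
\psi^\pm(\theta,k)&=\hat\chi(\omega\pm\kappa\cosh\theta)\,
e^{\mp i\kappa x_0\sinh\theta}\ ,
\label{eq:staticamp}
\\[1ex]
\|a\|^2&=\frac{1}{8\pi}\int_{x_0}^\infty\frac{dr}{r}\,
\bigl|Q(r)-Q(-r)\bigr|^2\ .
\label{eq:anorm}
\end{align}
The vacuum response is
\begin{align}
\cF_0(\omega)=\|\psi^+\|^2
=\frac{1}{4\pi^2}\int_0^\infty dE\,E\,|\hat\chi(E+\omega)|^2\ ,
\label{eq:F0}
\end{align}
and $\|\psi^-\|^2=\cF_0(-\omega)$. We denote the response in $w_*$
by~$\cF_*$.

We assume that $\chi$ is nonzero somewhere in $|\tau|>x_0$. Then
$\cF_{\min}$ is the exact infimum. To see this, we may set $\beta=0$, since
both $\cB_s$ and the set of firewall states are boost invariant. Suppose the
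condition after \eqref{eq:bound} failed. Then for some constant $\gamma$ the
function $I:=\Imagpart(e^{i\gamma}Q)$ would obey $I(r)=I(-r)$ and
$I'(r)=I'(-r)$ for $r>x_0$. These equations give $I'=0$ for $|\tau|>x_0$,
and hence $I=\chi(\tau)\sin(\omega\tau+\gamma)=0$ there, which is a
contradiction.

The results below involve the constant and the function
\begin{align}
b&:=\max_{z>0}\frac{\ln z}{1+z}\approx0.2785\ ,
\label{eq:b}
\\[1ex]
\Gamma(\theta)&:=2\theta\tanh\theta+\pi\sech\theta-2\ .
\label{eq:Gamma}
\end{align}
The maximum in \eqref{eq:b} is at $z=1/b$, and $be^b=e^{-1}$. Thus $b$ is the
value of the Lambert function at $1/e$.

\subsection{Generic horizon-crossing\label{subsec:generic}}

Let $x_0>0$. We show in Appendix \ref{app:asymptotics} that
\begin{subequations}
\label{eq:largegap}
\begin{align}
\lim_{\omega\to\infty}\cF_{\min}
&=\frac{b}{4\pi^2}\int_{|\tau|>x_0}\frac{d\tau}{|\tau|}\,{[\chi(\tau)]}^2\ ,
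\label{eq:largegap-min}
\\[1ex]
\lim_{\omega\to\infty}\cF_*
&=\frac{1}{8\pi^2}\int_{|\tau|>x_0}\frac{d\tau}{|\tau|}\,{[\chi(\tau)]}^2\,
\Gamma\bigl(\beta+\artanh(x_0/\tau)\bigr)\ .
\label{eq:largegap-star}
\end{align}
\end{subequations}
The vacuum response falls off faster than any power of~$\omega$, so these
limits are entirely due to the firewall. We make four observations.

First, the effect is not sudden. Every moment that the detector operates in
$\bF$ contributes to~\eqref{eq:largegap-min}, with a weight that decays only
as~$1/\tau$. In particular, a detector that is switched on arbitrarily long
after the crossing has, in every firewall state, an excitation probability
that stays bounded away from zero as $\omega\to\infty$. In the
$(1+1)$-dimensional state of \cite{Louko} such a detector has exactly the
vacuum response. No choice of the firewall state can therefore make the
$(3+1)$-dimensional detector behave as its $(1+1)$-dimensional
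derivative-coupling model.

Second, no firewall state is Hadamard in any nonempty open subset of $\bF$
or~$\bP$. Up to a translation in~$y$, a worldline \eqref{eq:worldline} with
$x_0>0$ passes through each such subset. If the state were Hadamard there, a
detector operating only there would have a response that vanishes as
$\omega\to\infty$, contradicting~\eqref{eq:largegap-min}. In the terminology
of~\cite{Franken}, where a firewall is diagnosed by the failure of rapid
falloff in~$\omega$, the detector meets a firewall everywhere behind the
horizon.

Third, the moment of crossing is not special in~$w_*$. The integrand in
\eqref{eq:largegap-star} has only an integrable logarithmic singularity at
$\tau=\pm x_0$. The limit is hence finite even if $\chi(x_0)\ne0$, and the
$\ln\omega$ growth of \cite{Louko} is absent. The function $\Gamma$ is even,
and its minimum is $\Gamma(0)=\pi-2$ because
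$\Gamma'(\theta)\cosh^2\theta=\sinh2\theta+2\theta-\pi\sinh\theta$ is positive
for $\theta>0$. When the argument of $\Gamma$ is small, $\cF_*$ exceeds the
bound by a factor of about $(\pi-2)/(2b)\approx2.05$.

Fourth, the difference between the two dimensions has a geometric origin. By
\eqref{eq:anorm} and the Riemann-Lebesgue lemma, \eqref{eq:largegap-min} may
be written as
\begin{align}
\cF_{\min}\sim\frac{2b}{\pi}\,\|a\|^2\ .
\label{eq:unified}
\end{align}
For the derivative-coupling detector and a massless field in $1+1$
dimensions, \eqref{eq:data} gives $a=\tfrac12[Q(x_0)+Q(-x_0)]$, which involves
only the moments of crossing. In $3+1$ dimensions the light cone of every
event with $|\tau|>x_0$ meets $\Sigma$ in a circle, and each of these circles
contributes to~$\|a\|^2$.

\subsection{Adiabatic switching and crossing at the bifurcation surface}

There are two limits in which $\|a\|$ grows without bound. The first is the
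adiabatic limit: we set $\chi(\tau)=g(\alpha\tau)$ for a fixed switching
function~$g$, we keep $\omega>0$ and $x_0\ge0$ fixed, and we let
$\alpha\to0_+$. The second is the limit $\omega\to\infty$ with fixed~$\chi$,
for a detector that passes through the bifurcation surface, $x_0=0$. Let
$\Lambda:=\ln(1/\alpha)$ in the first limit and $\Lambda:=\ln\omega$ in the
second. Assuming $\chi(0)\ne0$, we show in Appendix \ref{app:asymptotics}
that in both limits
\begin{subequations}
\label{eq:loglimits}
\begin{align}
\cF_{\min}&=\frac{b\,{[\chi(0)]}^2}{2\pi^2}\,\Lambda+o(\Lambda)\ ,
\label{eq:log-min}
\\[1ex]
\cF_*&=\frac{\Gamma(\beta)\,{[\chi(0)]}^2}{4\pi^2}\,\Lambda
+O\bigl(\Lambda^{1/2}\bigr)\ .
\label{eq:log-star}
\end{align}
\end{subequations}
Relation \eqref{eq:unified} holds in these limits as well.

The excitation probability hence diverges in the adiabatic limit in every
firewall state, signalling an eventual breakdown of first-order perturbation
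theory. In \cite{Louko} the effect of a crossing has instead a finite
adiabatic limit. The growth proportional to ${[\chi(0)]}^2\ln\omega$ found
there does have a $(3+1)$-dimensional counterpart, in every firewall state,
for the special trajectories that pass through~$\Sigma$.


\section{Summary and concluding remarks\label{sec:conc}}

We have shown that the product of the two Rindler wedge states extends to a
state on all of Minkowski spacetime, with a positive distributional Wightman
function and the canonical commutator. This holds for any mass in $2+1$ and
higher dimensions, and for nonzero mass in $1+1$ dimensions. A linearly
coupled UDW detector has a finite first-order response in every such
extension. No extension is boost invariant, and the infimum of the response
over all extensions is given by~\eqref{eq:bound}.

For a massless field in $3+1$ dimensions, the infimum has the large gap limit
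\eqref{eq:largegap-min} and the adiabatic behaviour~\eqref{eq:log-min}. These
follow from positivity, the commutator and the state in the two wedges alone,
and they do not depend on a model of how the correlations were severed. They
show that the effect of the firewall fills the region behind the horizon.

The lack of falloff in $\omega$ matters for detectors with many levels.
Suppose that a detector has infinitely many levels with gaps tending to
infinity, and that it operates for some time in~$\bF$. By
\eqref{eq:largegap-min}, the sum of the first-order excitation probabilities
diverges in every firewall state unless the monopole matrix elements from the
ground state are square summable.

We note the limits of our analysis. The states that approach $\cF_{\min}$ are
adapted to the detector, and we have not claimed that one state approaches
the bound for all $\omega$ and $\chi$ at once. The asymptotic formulas are for
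a non-derivative detector with no velocity along~$\Sigma$, although
\eqref{eq:bound} holds generally. We have not treated the massless field in
$1+1$ dimensions, nonlinear couplings, higher orders in perturbation theory,
or the back-reaction on the geometry. As the proof of \eqref{eq:bound} uses
only the thermal structure~\eqref{eq:BW}, it would be interesting to carry it
over to the Hartle-Hawking state of an eternal black hole.


\appendix

\section{Evaluation of $w_*$\label{app:wstar}}

In this appendix we verify the properties of $w_*$ stated in
Section~\ref{sec:firewall}, and we obtain a formula for $w_*$ that will be
used in Appendix~\ref{app:asymptotics}.

\subsection{Continuity and the commutator\label{app:finite}}

Write $T_\sigma\psi=(q_\sigma,p_\sigma)$, and let $\tilde q(x,k)$ be the
Fourier transform of $q$ in~$y$. Then
\begin{align}
\hat q_\sigma=\int_{\sigma x>0}dx\,e^{-i\xi x}\,\tilde q(x,k)
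+\frac{\hat a(k)}{\kappa-i\sigma\xi}\ .
\label{eq:qsigma}
\end{align}
Integrating by parts twice shows that the first term is
$\sigma\hat a/(i\xi)+O(\xi^{-2})$, with a remainder that falls off rapidly
in~$k$. The terms of order $1/\xi$ in \eqref{eq:qsigma} cancel, since
\begin{align}
\frac{\sigma}{i\xi}+\frac{1}{\kappa-i\sigma\xi}
=\frac{\sigma\kappa}{i\xi(\kappa-i\sigma\xi)}\ .
\end{align}
For every $N$ we hence have
\begin{align}
|\hat q_\sigma|\le\frac{C_N\,(1+E^{-1})}{{(1+|k|)}^N(1+\xi^2)}\ ,\qquad
|\hat p_\sigma|\le\frac{C_N}{{(1+|k|)}^N(1+|\xi|)}\ ,
\label{eq:qpbounds}
\end{align}
where $C_N$ is a continuous seminorm of~$\psi$. The measure on $\hh$ is
$d\xi\,d^{d-1}k/[{(2\pi)}^d\,2E]$, and $E^{-1}$ is locally integrable when
$d\ge2$ or $m>0$. The bounds \eqref{eq:qpbounds} therefore show that
$\psi\mapsto(T_\sigma\psi)^\pm$ is continuous from $\cS$ to~$\hh$.

By \eqref{eq:amplitudes}, the left-hand side of \eqref{eq:halfccr} equals
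\begin{align}
i\int\frac{d\xi\,d^{d-1}k}{{(2\pi)}^d}\,
\bigl(\overline{\hat p_\sigma}\,\hat q'_\sigma
-\overline{\hat q_\sigma}\,\hat p'_\sigma\bigr)\ .
\end{align}
As $p_\sigma$ and $\hat q_\sigma$ are integrable, and likewise for~$\psi'$,
Fubini's theorem converts this into the corresponding integral in position
space. The functions $p_\sigma$ and $p'_\sigma$ vanish for $\sigma x<0$, which
gives~\eqref{eq:halfccr}.

\subsection{The amplitudes}

Fix $k$ with $\kappa>0$, so that $\psi^\pm$ are Schwartz functions
of~$\theta$. Multiplication by $\Theta(\sigma x)$ acts on Fourier transforms
by
\begin{align}
\hat F(\xi)\mapsto\frac12\hat F(\xi)
+\frac{\sigma}{2\pi i}\PV\!\int d\xi'\,\frac{\hat F(\xi')}{\xi-\xi'}\ .
\end{align}
We insert $2\hat p(\xi')=\psi^+(\theta')+\psi^-(-\theta')$ and
$2iE'\hat q(\xi')=\psi^+(\theta')-\psi^-(-\theta')$, and we use
$d\xi'=E'd\theta'$ together with
\begin{align}
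\frac{E'+E}{\xi-\xi'}=\coth\frac{\theta-\theta'}{2}\ ,\qquad
\frac{E'-E}{\xi-\xi'}=-\tanh\frac{\theta+\theta'}{2}\ .
\end{align}
The contribution of $\Theta(\sigma x)\psi$ to $(T_\sigma\psi)^+$ is then
\begin{align}
\frac12\psi^+(\theta)-\frac{i\sigma}{4\pi}\PV\!\int d\theta'
\left[\coth\frac{\theta-\theta'}{2}\,\psi^+(\theta')
-\tanh\frac{\theta-\theta'}{2}\,\psi^-(\theta')\right]\ .
\end{align}
The last term in \eqref{eq:qsigma} contributes
$i\hat a\,(\sech\theta+i\sigma\tanh\theta)$. We now use \eqref{eq:edge}, the
identity $\coth(u/2)=\tanh(u/2)+2/\sinh u$, and the integral
$\PV\!\int du\,e^{i\Omega u}/\sinh u=i\pi\tanh(\pi\Omega/2)$. The result is
\begin{subequations}
\label{eq:Tformula}
\begin{align}
(T_\sigma\psi)^+&=\tfrac12\bigl[1+\sigma\tanh(\pi K/2)\bigr]\psi^+
+\int d\theta'\,v_\sigma(\theta,\theta')\,(\psi^+-\psi^-)(\theta',k)\ ,
\\[1ex]
v_\sigma(\theta,\theta')&:=\frac{1}{4\pi}\left[\sech\theta
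+i\sigma\left(\tanh\theta-\tanh\frac{\theta-\theta'}{2}\right)\right]\ .
\end{align}
\end{subequations}

Let $v_*(\theta')$ denote the pair of functions
$v_{\pm1}(\,\cdot\,,\theta')$, regarded as a vector in
$L^2(\BbbR)\oplus L^2(\BbbR)$. It depends smoothly on~$\theta'$, and its
derivative has constant norm. To find the norm of $v_*$ itself, we substitute
$u=e^\theta$ and expand in partial fractions, obtaining
\begin{align}
\int d\theta\left(1-\tanh\theta\,\tanh\frac{\theta-\theta'}{2}\right)
&=\int_0^\infty\frac{2(e^{\theta'}u+1)\,du}{(u^2+1)(u+e^{\theta'})}
\notag\\[1ex]
&=2\theta'\tanh\theta'+\pi\sech\theta'\ .
\end{align}
Combining this with $\int d\theta\sech^2\theta=2$ and
$\int d\theta\sech^2(\theta/2)=4$ gives
\begin{align}
\|v_*(\theta')\|^2=\frac{\Gamma(\theta')}{4\pi^2}\ ,
\label{eq:vstarnorm}
\end{align}
where $\Gamma$ is defined in~\eqref{eq:Gamma}.

For a function $v$ on $\BbbR$ with values in a Hilbert space, and an
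amplitude $A(\theta,k)$, we define
\begin{align}
{\cN[v;A]}^2:=\frac{1}{4\pi}\int\frac{d^{d-1}k}{{(2\pi)}^{d-1}}
\left\|\int d\theta\,v(\theta)A(\theta,k)\right\|^2\ .
\end{align}
This is a seminorm in each of its arguments. Minkowski's inequality gives
\begin{align}
\cN[v;A]\le\int d\theta\,\|v(\theta)\|
\left(\frac{1}{4\pi}\int\frac{d^{d-1}k}{{(2\pi)}^{d-1}}\,
|A(\theta,k)|^2\right)^{1/2}\ ,
\label{eq:minkowski}
\end{align}
and for constant $v$ it follows from \eqref{eq:edge} that
\begin{align}
{\cN[v;\psi^+-\psi^-]}^2=4\pi\|v\|^2\|a\|^2\ .
\label{eq:constv}
\end{align}
The first term in \eqref{eq:Tformula} defines a contraction from $\hh$ to
$\hh\oplus\hh$. Applying \eqref{eq:Tformula} to $\psi_\beta$ therefore yields
\begin{align}
\Bigl|\,{w_*[\psi_\beta]}^{1/2}
-\cN\bigl[v_*(\,\cdot+\beta);\psi^+-\psi^-\bigr]\Bigr|\le\|\psi^+\|\ .
\label{eq:wstarN}
\end{align}

\subsection{Boosts\label{app:boost}}

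For $\psi\in\cS$ the amplitudes are bounded and fall off rapidly in~$E$. With
$A=\psi^+-\psi^-$, the square root in \eqref{eq:minkowski} is hence bounded by
a constant times ${(\sech\theta)}^{1/2}$. As
$\|v_*(\theta+\beta)-v_*(\beta)\|\le C|\theta|$, replacing
$v_*(\,\cdot+\beta)$ in \eqref{eq:wstarN} by the constant $v_*(\beta)$ causes
an error that is bounded uniformly in~$\beta$. By \eqref{eq:vstarnorm}
and~\eqref{eq:constv},
\begin{align}
{w_*[\psi_\beta]}^{1/2}={\bigl(\Gamma(\beta)/\pi\bigr)}^{1/2}\|a\|+O(1)\ ,
\end{align}
which gives~\eqref{eq:boostlaw}.

Now let $a\in C_0^\infty(\Sigma)$ be given. By Borel's theorem
\cite{Hormander} there is a smooth $q$ of compact support whose Taylor series
at $x=0$ is
\begin{align}
\sum_{j=0}^\infty\frac{{(x/2)}^{2j}}{{(j!)}^2}\,{(m^2-\nabla_y^2)}^j\,a\ .
\label{eq:borel}
\end{align}
Let $\psi=(q,0)$, and let $\Psi$ be the solution with this Cauchy data. The
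solution $(x\partial_t+t\partial_x)\Psi$ has the Cauchy data
\begin{align}
\bigl(0\,,\ x(\partial_x^2+\nabla_y^2-m^2)q+\partial_xq\bigr)\ ,
\end{align}
which vanishes to infinite order at $x=0$ by~\eqref{eq:borel}. By the field
equation, all spacetime derivatives of this solution vanish on~$\Sigma$. This
property is preserved by boosts. Integrating over the rapidity, we see that
$\psi_\beta-\psi$ vanishes to infinite order at $x=0$.

Data with this property is the limit in $\cS$ of its products with smooth
cutoffs that vanish near $x=0$, and so it lies in the closure of
$\cS_1\oplus\cS_{-1}$. All firewall states agree on this closure, by
\eqref{eq:fw} and continuity. For any firewall state $w$ we thus have
$w[\psi_\beta-\psi]=w_*[\psi_\beta-\psi]$, and the triangle inequality gives
${w[\psi_\beta]}^{1/2}={w_*[\psi_\beta]}^{1/2}+O(1)$. Hence
\eqref{eq:boostlaw} holds for~$w$.


\section{Sharpness of the bound\label{app:sharp}}

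In this appendix we verify that $\cF_{\min}$ is the infimum of $w[\psi]$,
under the condition stated after~\eqref{eq:bound}.

\subsection{A dual formula}

For a pair $h=(h_1,h_{-1})$ with $h_\sigma$ in the domain of~$D_\sigma$,
define
\begin{subequations}
\begin{align}
A_\sigma&:=\psi^++D_\sigma h_\sigma\ ,
&B_\sigma&:=\psi^-+h_\sigma\ ,
\\[1ex]
U(h)&:=\sum_\sigma\|A_\sigma\|^2\ ,
&V(h)&:=c[\psi]+\sum_\sigma\|B_\sigma\|^2\ .
\end{align}
\end{subequations}
We claim that for $0<s<1$
\begin{align}
\cB_s=\inf_h\,\bigl[sU(h)+(1-s)V(h)\bigr]\ .
\label{eq:dual}
\end{align}
In the spectral representation of~$K$, we must minimise
$s|A_\sigma|^2+(1-s)|B_\sigma|^2$ pointwise under the constraint
$A_\sigma-D_\sigma B_\sigma=Z_\sigma R_\sigma$. The minimum is $|R_\sigma|^2$.
It is attained at $A_\sigma=s^{-1}Z_\sigma^{-1}R_\sigma$ and
$B_\sigma=-{(1-s)}^{-1}D_\sigma Z_\sigma^{-1}R_\sigma$, both of which are
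in~$\hh$, so that the corresponding $h_\sigma$ is in the domain
of~$D_\sigma$. Comparison with \eqref{eq:Bs-alt} proves~\eqref{eq:dual}.

We use \eqref{eq:dual} to define $\cB_s$ also at $s=0$ and $s=1$. As an
infimum of affine functions, $\cB_s$ is concave and upper semicontinuous on
$[0,1]$, and hence continuous. In particular $\cB_s\le\cF_{\min}$ on all of
$[0,1]$.

Let $M:=\inf_h\max\bigl(U(h),V(h)\bigr)$. Since $U$ and $V$ are convex, the
set of points $(u,v)\in\BbbR^2$ such that $u\ge U(h)$ and $v\ge V(h)$ for
some $h$ is convex. It is disjoint from the open quadrant $u<M$, $v<M$. A
line that separates the two sets has a normal $(s,1-s)$ with $0\le s\le1$,
and it gives $sU(h)+(1-s)V(h)\ge M$ for all~$h$. Hence $M\le\cF_{\min}$.

It therefore suffices to construct, for each $h$ and each $\epsilon>0$, a
firewall state with
\begin{align}
w[\psi]=\max\bigl(U(h),V(h)\bigr)+2\epsilon^2\ .
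\label{eq:target}
\end{align}

\subsection{Construction of the state}

Write $\psi=e_1+ie_2$ with real $e_1$ and~$e_2$. Their restrictions to
$\Sigma$ are linearly independent. Smearing $q|_\Sigma$ and $p|_\Sigma$ with
suitable real test functions hence gives two continuous linear functionals
$\ell_1$ and $\ell_2$ that are real on real data and satisfy
$\ell_i(e_j)=\delta_{ij}$. Their common kernel $\cS^\perp$ contains
$\cS_1\oplus\cS_{-1}$, and
$\cS=\cS^\perp\oplus\BbbC\psi\oplus\BbbC\overline\psi$.

Define a continuous linear map $\mathcal{J}:\cS\to\hh\oplus\hh\oplus\BbbC$ by
\begin{subequations}
\begin{align}
\mathcal{J}\zeta&:=\bigl((T_1\zeta)^+,(T_{-1}\zeta)^+,0\bigr)
\qquad\text{for }\zeta\in\cS^\perp\ ,
\\[1ex]
\mathcal{J}\psi&:=\bigl(A_1,A_{-1},\sqrt{\max(U,V)-U}\,\bigr)\ ,
\\[1ex]
\mathcal{J}\overline\psi&:=\bigl(JB_1,JB_{-1},\sqrt{\max(U,V)-V}\,\bigr)\ .
\end{align}
\end{subequations}
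The form $\langle\mathcal{J}\zeta,\mathcal{J}\zeta'\rangle$ is positive, it
satisfies~\eqref{eq:fw}, and $\|\mathcal{J}\psi\|^2=\max(U,V)$. Its
commutator,
\begin{align}
c_{\mathcal{J}}(\zeta,\zeta'):=
\langle\mathcal{J}\zeta,\mathcal{J}\zeta'\rangle
-\langle\mathcal{J}\overline{\zeta'},\mathcal{J}\overline\zeta\rangle\ ,
\end{align}
need not be canonical. On real data we write $c-c_{\mathcal{J}}=i\Delta$,
where $\Delta$ is a real antisymmetric form with the following three
properties.

First, $\Delta$ vanishes on $\cS^\perp\times\cS^\perp$, because $w_*$ has the
canonical commutator. Second, $\Delta(e_1,e_2)=0$, because
$\|\mathcal{J}\psi\|^2-\|\mathcal{J}\overline\psi\|^2=c[\psi]$. Third,
$\Delta(\zeta,e_i)=0$ for real $\zeta\in\cS_\sigma$, because by \eqref{eq:BW}
\begin{align}
c_{\mathcal{J}}(\zeta,\psi)
&=\langle\zeta^+,A_\sigma\rangle-\langle\zeta^-,B_\sigma\rangle
\notag\\[1ex]
&=c(\zeta,\psi)+\langle\zeta^+,D_\sigma h_\sigma\rangle
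-\langle D_\sigma\zeta^+,h_\sigma\rangle=c(\zeta,\psi)\ .
\end{align}

The continuous functionals $\eta_i:=\Delta(e_i,\,\cdot\,)$ hence vanish on
$e_1$, $e_2$ and the wedge data, and for real $\zeta$ and $\zeta'$ we have
\begin{align}
\Delta(\zeta,\zeta')=\sum_{i=1,2}
\bigl[\ell_i(\zeta)\eta_i(\zeta')-\eta_i(\zeta)\ell_i(\zeta')\bigr]\ .
\label{eq:defect}
\end{align}
Extend $\eta_i$ complex-linearly, and append to $\mathcal{J}\zeta$ the two
further components
\begin{align}
\epsilon\,\ell_i(\zeta)+\frac{i}{2\epsilon}\,\eta_i(\zeta)\ ,
\qquad i=1,2\ .
\end{align}
By \eqref{eq:defect}, they add exactly $i\Delta$ to the commutator, which
thus becomes canonical. They vanish on the wedge data, so that \eqref{eq:fw}
still holds, and they add $2\epsilon^2$ to $\|\mathcal{J}\psi\|^2$. The inner
product of the enlarged vectors is therefore a firewall state that
satisfies~\eqref{eq:target}.


\section{Asymptotics in $3+1$ dimensions\label{app:asymptotics}}

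In this appendix we verify \eqref{eq:largegap} and~\eqref{eq:loglimits}.
Throughout, $\psi^\pm$ are given by \eqref{eq:staticamp} and $\kappa=|k|$. We
denote by $O^\infty$ a quantity that vanishes faster than any power of
$1/\omega$ in the large gap limits, or of $\alpha$ in the adiabatic limit.

\subsection{Reduction to one integral}

From \eqref{eq:F0} we have $\|\psi^+\|=O^\infty$ in all three limits, while
$\|\psi^-\|^2$ grows at most linearly in $\omega$ or~$1/\alpha$. For
$A=\psi^+$, the square root in \eqref{eq:minkowski} equals
$2^{-1/2}\|\psi^+\|\sech\theta$. Hence $\cN[v;\psi^+]=O^\infty$ for every $v$
of at most linear growth.

For $z>1$, let $v_z(\theta)\in L^2(\BbbR,d\Omega)$ be the function
\begin{align}
\Omega\mapsto e^{i\Omega\theta}
\left(\frac{z-1}{2\pi\,\Pi_z(\Omega)}\right)^{1/2}\ ,
\end{align}
where $\Pi_z(\Omega)$ is $\Pi_z$ with $K$ replaced by~$\Omega$. Then
$(z-1)\langle\psi^-,\Pi_z^{-1}\psi^-\rangle={\cN[v_z;\psi^-]}^2$, and the
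substitution $u=e^{2\pi\Omega}$ gives
\begin{align}
\|v_z(\theta)\|^2=\frac{z-1}{4\pi^2}\int_0^\infty\frac{du}{(1+zu)(u+z)}
=\frac{\ln z}{2\pi^2(1+z)}\ .
\label{eq:vznorm}
\end{align}
For fixed $s\in(\tfrac12,1)$ and fixed~$\beta$, it follows from
\eqref{eq:Bs} and \eqref{eq:wstarN} that
\begin{align}
\cB_s={\cN[v_z;\psi^-]}^2+O^\infty\ ,\qquad
\cF_*^{1/2}=\cN\bigl[v_*(\,\cdot+\beta);\psi^-\bigr]+O^\infty\ .
\label{eq:reduction}
\end{align}

Both $v_z$ and $v_*$ are smooth with a bounded first derivative. It remains
to analyse, for such~$v$, the quantity
\begin{align}
{\cN[v]}^2:={\cN[v;\psi^-]}^2
&=\frac{1}{8\pi^2}\int_0^\infty d\kappa\,\kappa\,\|Y(\kappa)\|^2\ ,
\notag\\[1ex]
Y(\kappa)&:=\int d\theta\,v(\theta)\,\psi^-(\theta,k)\ .
\end{align}
The Cauchy-Schwarz inequality gives
\begin{align}
\|Y(\kappa)\|^2\le
\left(\int d\theta\,|\xi|\,|\psi^-|\right)
\left(\int d\theta\,\frac{\|v\|^2\,|\psi^-|}{|\xi|}\right)\ .
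\end{align}
Since $dE=\xi\,d\theta$, the first factor is at most $2\|\hat\chi\|_1$, where
$\|\hat\chi\|_1:=\int d\nu\,|\hat\chi(\nu)|$. Integrating the second factor
over $\kappa$ at fixed~$\theta$, we obtain
\begin{align}
{\cN[v]}^2\le\frac{\|\hat\chi\|_1^2}{4\pi^2}
\int\frac{d\theta\,\|v(\theta)\|^2}{|\sinh\theta|\cosh\theta}\ .
\label{eq:schur}
\end{align}
This bound is independent of $\omega$ and~$x_0$. It is also independent
of~$\alpha$ when $\chi(\tau)=g(\alpha\tau)$, since then
$\|\hat\chi\|_1=\|\hat g\|_1$.

\subsection{Large gap with $x_0>0$}

We claim that
\begin{align}
\lim_{\omega\to\infty}{\cN[v]}^2
=\frac12\int\frac{d\theta\,\|v(\theta)\|^2}{|\sinh\theta|\cosh\theta}\,
{[\chi(x_0\coth\theta)]}^2\ .
\label{eq:Nlimit}
\end{align}
We prove this first for two special classes of~$v$.

Suppose that $v$ is supported in $\theta_1\le|\theta|\le\theta_2$, where
$\theta_1>0$. For $\kappa>\omega$ we have
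$E-\omega\ge\kappa(\cosh\theta_1-1)$ on the support, so that $Y$ is
$O(\kappa^{-N})$ for every~$N$, uniformly in~$\omega$. For
$\kappa<\omega/(2\cosh\theta_2)$ we have $E\le\omega/2$, so that $Y$ is
uniformly~$O^\infty$. Neither range contributes to the limit. In the
remaining range we write $\kappa=\omega\sech\vartheta$, where $\vartheta\ge0$
lies in a fixed bounded interval, and
\begin{align}
Y=\sum_\pm\int_\kappa^\infty\frac{dE}{|\xi|}\,
v\bigl(\pm\arcosh(E/\kappa)\bigr)\,\hat\chi(\omega-E)\,e^{\pm i|\xi|x_0}\ ,
\qquad|\xi|=\sqrt{E^2-\kappa^2}\ .
\end{align}
On the support, $|\xi|\ge\kappa\sinh\theta_1$ is at least a constant
times~$\omega$, and hence $\omega\|Y\|$ is uniformly bounded. For fixed
$\vartheta>0$ and fixed $\nu:=E-\omega$, we have
$|\xi|=\omega\tanh\vartheta+\nu\coth\vartheta+O(\omega^{-1})$. Dominated
convergence in~$\nu$, followed by Fourier inversion, gives
\begin{align}
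\omega Y=2\pi\coth\vartheta\sum_\pm
e^{\pm i\omega x_0\tanh\vartheta}\,
\chi(\pm x_0\coth\vartheta)\,v(\pm\vartheta)+o(1)\ .
\end{align}
We substitute this in ${\cN[v]}^2$, using
$\kappa\,|d\kappa|=\omega^2\sech^2\vartheta\tanh\vartheta\,d\vartheta$ and
dominated convergence in~$\vartheta$. The cross term between the two signs
vanishes in the limit by the Riemann-Lebesgue lemma. The other two terms
give~\eqref{eq:Nlimit}.

Suppose next that $v$ is supported in $|\theta|\le\theta_0$, where $\theta_0$
is so small that $|\tau|\tanh\theta_0<x_0$ on the support of~$\chi$. The
right-hand side of \eqref{eq:Nlimit} is then zero. We have
\begin{align}
Y(\kappa)=\int d\tau\,Q(\tau)\int d\theta\,v(\theta)\,
e^{-i\kappa(\tau\cosh\theta-x_0\sinh\theta)}\ ,
\end{align}
and the $\theta$-derivative of $\tau\cosh\theta-x_0\sinh\theta$ is bounded
away from zero on the support. Integration by parts in $\theta$ shows that
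$Y=O(\kappa^{-N})$ for every~$N$, uniformly in~$\omega$. We use this for
$\kappa\ge\omega/(2\cosh\theta_0)$, while for smaller $\kappa$ we have
$Y=O^\infty$ as before. Hence $\cN[v]\to0$.

Finally, a smooth partition of unity splits a general $v$ into one term from
each class and a remainder supported at large~$|\theta|$. For the remainder,
the integral in \eqref{eq:schur} can be made arbitrarily small. This integral
also controls the right-hand side of~\eqref{eq:Nlimit}. As the square roots
of both sides of \eqref{eq:Nlimit} are seminorms in~$v$, the claim follows.

With $\tau=x_0\coth\theta$, the measure in \eqref{eq:Nlimit} becomes
$d\tau/|\tau|$ on $|\tau|>x_0$. Equations \eqref{eq:vstarnorm} and
\eqref{eq:reduction} then give \eqref{eq:largegap-star} in the main text.
Similarly, \eqref{eq:vznorm} gives for each $s\in(\tfrac12,1)$
\begin{align}
\lim_{\omega\to\infty}\cB_s=\frac{\ln z}{4\pi^2(1+z)}
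\int_{|\tau|>x_0}\frac{d\tau}{|\tau|}\,{[\chi(\tau)]}^2\ .
\label{eq:Bslimit}
\end{align}

It remains to interchange the limit and the supremum over~$s$. The right-hand
side of \eqref{eq:Bslimit} has a strict maximum at $s_*=1/(1+b)$. Choose
$s_1$ and $s_2$ with $\tfrac12<s_1<s_*<s_2<1$. For sufficiently large
$\omega$, $\cB_{s_*}$ exceeds both $\cB_{s_1}$ and~$\cB_{s_2}$, and by
concavity the supremum over $(0,1)$ is then attained in $[s_1,s_2]$. Concave
functions that converge pointwise on an open interval converge uniformly on
its compact subintervals. The suprema hence converge, which gives
\eqref{eq:largegap-min} in the main text.

\subsection{The logarithmic limits}

We write $v=v(0)+[v-v(0)]$. Since $\|v(\theta)-v(0)\|\le C|\theta|$, the bound
\eqref{eq:schur} shows that $\cN[v-v(0)]=O(1)$ in both limits. For the
constant term we use \eqref{eq:constv} and $\cN[v(0);\psi^+]=O^\infty$. This
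gives
\begin{align}
\cN[v]={(4\pi)}^{1/2}\,\|v(0)\|\,\|a\|+O(1)\ .
\label{eq:Nlog}
\end{align}

Consider \eqref{eq:anorm} in the adiabatic limit. The range $r>1/\alpha$
contributes~$O(1)$. In the range $r<1/\alpha$, replacing $g(\pm\alpha r)$ by
$g(0)=\chi(0)$ changes the integrand by $O(\alpha)$ and the integral
by~$O(1)$. Hence
\begin{align}
\|a\|^2=\frac{{[\chi(0)]}^2}{2\pi}\int_{x_0}^{1/\alpha}\frac{dr}{r}\,
\sin^2(\omega r)+O(1)
=\frac{{[\chi(0)]}^2}{4\pi}\,\Lambda+O(1)\ .
\label{eq:alog}
\end{align}
When $x_0=0$ and $\omega\to\infty$, the same argument with the integral split
at a fixed value of $r$ gives the last expression in \eqref{eq:alog} with
$\Lambda=\ln\omega$.

Combining \eqref{eq:Nlog} and \eqref{eq:alog}, we have
\begin{align}
{\cN[v]}^2=\|v(0)\|^2\,{[\chi(0)]}^2\Lambda+O\bigl(\Lambda^{1/2}\bigr)\ .
\end{align}
Together with \eqref{eq:vstarnorm} and~\eqref{eq:reduction}, this gives
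\eqref{eq:log-star} in the main text. Together with~\eqref{eq:vznorm}, it
shows that $\cB_s/\Lambda$ tends to ${[\chi(0)]}^2\ln z/[2\pi^2(1+z)]$ for
each $s\in(\tfrac12,1)$. The concavity argument used after
\eqref{eq:Bslimit} then gives~\eqref{eq:log-min}.


\end{document}
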